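\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\lang}{\mathcal{L}}

\begin{document}

\title[The entropy trichotomy for coded subshifts]{A short proof of the entropy trichotomy for coded subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov showed that the entropy of a coded subshift $X_C$ is governed by the value of the generating function of $C$ at the entropy of the subshift $L_C$ of limits of single code words. When this value is less than $1$, he also showed that $L_C$ supports every measure of maximal entropy. We give a short, self-contained proof of these results. One weighted count of words yields the upper bound on entropy and, after an application of Jensen's inequality, the statement about measures. The lower bound is a geometric series. Neither the ergodic theorem, the ergodic decomposition, nor the theory of countable-state Markov chains is used.
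\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Coded subshifts, introduced by Blanchard and Hansel \cite{BH}, are built by freely concatenating words from a given list and then taking a closure. Their entropy has two possible sources: the freedom to concatenate, and the complexity already present inside long words of the list. Pavlov \cite{pavlov} found a series which decides between the two. The purpose of this note is to simplify the proof of his result.

Let $C$ be a nonempty set of nonempty words, called \textbf{code words}, over a finite alphabet $A$. The \textbf{coded subshift} $X_C \subseteq A^{\zz}$ is the closure of the set of bi-infinite concatenations of code words. It contains the subshift
\[
L_C = \{x \in A^{\zz} \ : \ \textrm{each finite subword of } x \textrm{ occurs in some code word}\}.
\]
We say that $C$ has \textbf{unique decomposition} if distinct finite sequences of code words have distinct concatenations. The relevant series is
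\[
f_C(\alpha) = \sum_{c \in C} e^{-\alpha |c|} \in (0, \infty].
\]
The subshift $L_C$ may be empty, and we set $h(\varnothing) = -\infty$ and $f_C(-\infty) = \infty$.

The following three statements are Theorems 1.1--1.3 of \cite{pavlov}. (Numbering and terminology refer to the 2018 arXiv version.)

\begin{theorem}\label{less}
Suppose that $f_C(h(L_C)) < 1$. Then $h(X_C) = h(L_C)$, and $L_C$ contains the support of every measure of maximal entropy on $X_C$.
\end{theorem}

\begin{theorem}\label{equal}
Suppose that $f_C(h(L_C)) = 1$. Then $h(X_C) = h(L_C)$. For some such $C$, the subshift $L_C$ contains the support of every measure of maximal entropy on $X_C$, and for others it does not.
\end{theorem}

\begin{theorem}\label{greater}
Suppose that $f_C(h(L_C)) > 1$ and that $C$ has unique decomposition. Then $h(X_C) > h(L_C)$, and $h(X_C)$ is the only solution of $f_C(\alpha) = 1$.
\end{theorem}

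Pavlov combines Theorem~\ref{greater} with Theorem B of Climenhaga and Thompson \cite{CT} to conclude that the measure of maximal entropy is unique in the last case. That deduction is unchanged, and we do not revisit it.

The proof in \cite{pavlov} consists of three separate counts over compositions of an integer: one for the upper bound on $h(X_C)$, a truncated one for the lower bound, and one for the typical words of an ergodic measure. The third also needs the ergodic theorem, a lemma bounding entropy by the number of typical words, and the ergodic decomposition. The examples for Theorem~\ref{equal} are analyzed by passing to a countable-state Markov chain and applying a theorem of Gurevich \cite{gurevich}. More recently, Kucherenko, Schmoll, and Wolf \cite{KSW} established the equation $f_C(h(X_C)) = 1$ under a weaker entropy gap, and Hedges \cite{hedges} studied pressure by inducing on the boundaries between code words. Both works assume that bi-infinite concatenations can be parsed in only one way, which is not assumed in any of the theorems above.

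We derive Theorems~\ref{less}--\ref{greater} from two auxiliary results.

\begin{theorem}\label{upper}
If $\alpha > h(L_C)$ and $f_C(\alpha) \leq 1$, then $h(X_C) \leq \alpha$. Moreover, for each word $u$ outside the language of $L_C$ there is $K > 0$, depending only on $C$ and $u$, such that for all such $\alpha$ and all invariant measures $\mu$ on $X_C$,
\begin{equation}\label{penalty}
h(\mu) \leq \alpha + \frac{\mu([u])}{K} \ln f_C(\alpha).
\end{equation}
\end{theorem}

\begin{theorem}\label{lower}
If $C$ has unique decomposition, then $f_C(h(X_C)) \leq 1$.
\end{theorem}

The main simplification is to give a word containing $k$ complete code words the weight $f_C(\alpha)^{-k}$. A single bound on the total weight then proves both parts of Theorem~\ref{upper}, and (\ref{penalty}) handles all invariant measures at once, ergodic or not. The two examples for Theorem~\ref{equal} also become elementary.

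The remaining ingredients are known, although we prove what we use. The first assertion of Theorem~\ref{upper} and Theorem~\ref{lower} are essentially Theorems 1.7 and 1.8 of \cite{pavlov}. Cutting a word into a suffix, complete code words, and a prefix is as in \cite{CT} and \cite{pavlov}. Part (a) of Lemma~\ref{compact} is a form of Lemma 2.7 of Climenhaga and Pavlov \cite{CP}, and the observation in part (b) comes from Pavlov's proof of Theorem~\ref{less}. Our use of Jensen's inequality is the familiar one from the proof of the variational principle (\cite{walters}, Chapter 9). The proof of Theorem~\ref{lower} is the classical generating function argument for the Kraft--McMillan inequality \cite{mcmillan}; see \cite{BP} and \cite{staiger} for this method in the theory of codes, and \cite{blog} for $S$-gap shifts.

\section{General definitions}\label{defs}

\begin{definition}
A \textbf{subshift} is a closed, shift-invariant subset $Y$ of $A^{\zz}$. Its \textbf{language} $\lang(Y)$ consists of the finite words occurring in its points, and $\lang_n(Y) = \lang(Y) \cap A^n$. Its \textbf{topological entropy} is $h(Y) = \lim_{n} \frac{1}{n} \ln |\lang_n(Y)|$.
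\end{definition}

\begin{definition}
By a \textbf{measure} we mean a shift-invariant Borel probability measure. For $w \in A^n$, put $[w] = \{x : x_1 \ldots x_n = w\}$. The \textbf{entropy} of a measure $\mu$ is $h(\mu) = \lim_n \frac{1}{n} H_n(\mu)$, where
\[
H_n(\mu) = -\sum_{w \in A^n} \mu([w]) \ln \mu([w]), \qquad 0 \ln 0 = 0.
\]
A measure $\mu$ on $Y$ with $h(\mu) = h(Y)$ is a \textbf{measure of maximal entropy} (MME).
\end{definition}

\begin{definition}
For a set $S$ of words and $\alpha \in \mathbb{R}$, put $Z_\alpha(S) = \sum_{w \in S} e^{-\alpha |w|}$.
\end{definition}

Thus $f_C(\alpha) = Z_\alpha(C)$. Since lengths add under concatenation, the set $ST = \{st : s \in S, t \in T\}$ satisfies $Z_\alpha(ST) \leq Z_\alpha(S) Z_\alpha(T)$. The function $f_C$ is nonincreasing, and it is strictly decreasing where it is finite.

When $C$ is fixed we write $X$, $L$, and $f$ without subscripts. We let $W$ be the set of all subwords of code words, including the empty word.

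\section{Proofs}\label{proofs}

We start with two consequences of compactness.

\begin{lemma}\label{compact}
{\rm (a)} If $\alpha > h(L)$, then $Z_\alpha(W) < \infty$.

{\rm (b)} For each nonempty word $u \notin \lang(L)$ there is $K > 0$ such that, for every $j$, a concatenation of $j$ words from $W$ contains at most $Kj$ occurrences of $u$.
\end{lemma}

\begin{proof}
For each $m \geq 1$ there is $r$ such that
\begin{equation}\label{margin}
avb \in W, \quad |v| = m, \quad |a| = |b| = r \quad \Longrightarrow \quad v \in \lang_m(L).
\end{equation}
Otherwise, one of the finitely many $v \in A^m \setminus \lang_m(L)$ would extend within $W$ arbitrarily far on both sides, and a limit of these extensions would be a point of $L$ containing $v$.

(a) Choose $m$ with $|\lang_m(L)|^{1/m} < e^{\alpha}$, and $r$ as in (\ref{margin}). A word of $W$ of length $n \geq 2r + m$ consists of $r$ letters, then consecutive blocks from $\lang_m(L)$, then fewer than $r + m$ letters. Hence there are at most $|A|^{2r+m} |\lang_m(L)|^{n/m}$ such words, and $Z_\alpha(W)$ converges.

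(b) Choose $r$ as in (\ref{margin}) for $m = |u|$. An occurrence of $u$ which starts in one of the $j$ pieces must start among the first $r$ or the last $r + m$ letters of that piece. So $K = 2r + m$ works.
\end{proof}

Since $C \subseteq W$, part (a) shows that the series $f$, a power series in $e^{-\alpha}$, is finite and continuous on $(h(L), \infty)$. We now prove the auxiliary theorems.

\begin{proof}[Proof of Theorem~\ref{upper}]
Each $w \in \lang_n(X)$ occurs in a concatenation of code words, so we may fix a factorization
\[
w = s \, c_1 \ldots c_{k(w)} \, p, \qquad s, p \in W, \quad c_i \in C, \quad 0 \leq k(w) \leq n.
\]
Put $M = Z_\alpha(W)$, which is finite by Lemma~\ref{compact}(a). The words with $k(w) = k$ belong to $W C^k W$, so their number is at most $e^{n\alpha} Z_\alpha(W C^k W) \leq e^{n\alpha} M^2 f(\alpha)^k$. Dividing by $f(\alpha)^k$ and summing over $k$ gives
\begin{equation}\label{count}
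\sum_{w \in \lang_n(X)} f(\alpha)^{-k(w)} \leq (n+1) M^2 e^{n\alpha}.
\end{equation}
Every term on the left is at least $1$, and therefore $h(X) \leq \alpha$.

Now let $\mu$ be a measure on $X$. By Jensen's inequality and (\ref{count}), summing over the words of length $n$ with $\mu([w]) > 0$,
\[
H_n(\mu) - \ln f(\alpha) \sum_{w} \mu([w]) k(w)
= \sum_{w} \mu([w]) \ln \frac{f(\alpha)^{-k(w)}}{\mu([w])}
\leq n\alpha + \ln \big( (n+1) M^2 \big).
\]
By Lemma~\ref{compact}(b), the number of occurrences of $u$ in $w$ is at most $K(k(w) + 2)$. By invariance, the mean of this number is $(n - |u| + 1) \mu([u])$ when $n \geq |u|$. So
\[
\sum_{w} \mu([w]) k(w) \geq \frac{(n - |u| + 1) \mu([u])}{K} - 2.
\]
As $-\ln f(\alpha) \geq 0$, we may substitute this into the previous display. Dividing by $n$ and letting $n \rightarrow \infty$ gives (\ref{penalty}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
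Let $\alpha > h(X)$. Different finite sequences of code words spell different words of $\lang(X)$, so
\[
\sum_{k \geq 1} f(\alpha)^k \leq \sum_{n \geq 1} |\lang_n(X)| e^{-n\alpha} < \infty.
\]
Hence $f(\alpha) < 1$. Let $\alpha \downarrow h(X)$ and use monotone convergence.
\end{proof}

The main theorems follow quickly.

\begin{proof}[Proof of Theorems~\ref{less} and \ref{equal}]
If $f(h(L)) \leq 1$, then Theorem~\ref{upper} applies to every $\alpha > h(L)$. Thus $h(X) \leq h(L)$, and equality holds because $L \subseteq X$.

If $f(h(L)) < 1$, let $\mu$ be an MME on $X$ and let $u \notin \lang(L)$. Since $h(\mu) = h(L)$, letting $\alpha \downarrow h(L)$ in (\ref{penalty}) gives $\mu([u]) \ln f(h(L)) \geq 0$. So $\mu([u]) = 0$. The shifts of these countably many cylinders cover $X \setminus L$, so the closed set $L$ contains the support of $\mu$.

The two possibilities in Theorem~\ref{equal} are realized in Examples~\ref{yes} and \ref{no}.
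\end{proof}

\begin{proof}[Proof of Theorem~\ref{greater}]
By Theorem~\ref{lower}, $f(h(X)) \leq 1 < f(h(L))$, and so $h(X) > h(L)$. For $h(L) < \alpha < h(X)$, Theorem~\ref{upper} forces $f(\alpha) > 1$. By continuity $f(h(X)) \geq 1$, whence $f(h(X)) = 1$. There is no other solution, because $f$ is strictly decreasing where finite.
\end{proof}

\section{Examples}\label{examples}

It remains to give the examples for Theorem~\ref{equal}. They differ in a single code word. Fix a sequence $z_1 z_2 \ldots$ of $0$s and $1$s in which every binary word occurs, and put $c_n = z_1 \ldots z_{n-1} 2$ for $n \geq 1$. In particular, $c_1 = 2$.

\begin{example}\label{yes}
Let $C = \{c_n : n \geq 1\}$. Every binary word occurs in a code word, and $2$ occurs only as a last letter, so $L_C = \{0,1\}^{\zz}$. Thus $f_C(h(L_C)) = \sum_{n \geq 1} 2^{-n} = 1$ and $h(X_C) = \ln 2$.

Choose $y \in \{0,1\}^{\zz}$ by tossing a fair coin. Almost surely, $y$ splits uniquely into blocks $0^{n-1} 1$. Replacing each such block by $c_n$ gives a point $x \in X_C$. This map is measurable and commutes with the shift, so the law $\mu$ of $x$ is invariant. Since $x_i = 2$ exactly when $y_i = 1$, the word $x_1 \ldots x_n$ determines $y_1 \ldots y_n$, and $H_n(\mu) \geq n \ln 2$. So $\mu$ is an MME. Its support is not contained in $L_C$, as $\mu([2]) = 1/2$.
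\end{example}

\begin{example}\label{no}
Let $D = C \setminus \{c_2\}$ and $C' = D \cup \{22\}$. Changing finitely many code words does not change $L$, so $L_{C'} = L_D = \{0,1\}^{\zz}$. Hence $f_{C'}(h(L_{C'})) = 1$, while $f_D(h(L_D)) = 3/4$. But $22 = c_1 c_1$, so $X_{C'} = X_D$. By Theorem~\ref{less} applied to $D$, every MME on $X_{C'}$ has support contained in $L_{C'}$.
\end{example}

This completes the proof of all three theorems. Example~\ref{no} uses a redundant code word, which Theorem~\ref{equal} permits. We close by showing that (\ref{penalty}) also covers Pavlov's example, in which parsing is unique.

\begin{remark}
Write $\lambda = h(L)$, and suppose that $f(\lambda) = 1$ and $\sum_{c \in C} |c| e^{-\lambda |c|} = \infty$. Then $L$ supports every MME $\mu$ on $X$. Indeed, for $u \notin \lang(L)$ and $\alpha > \lambda$, inequality (\ref{penalty}) and the bound $-\ln f(\alpha) \geq 1 - f(\alpha)$ give
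\[
K \geq \mu([u]) \, \frac{1 - f(\alpha)}{\alpha - \lambda} = \mu([u]) \sum_{c \in C} e^{-\lambda |c|} \, \frac{1 - e^{-(\alpha - \lambda)|c|}}{\alpha - \lambda}.
\]
By Fatou's lemma the sum tends to infinity as $\alpha \downarrow \lambda$, so $\mu([u]) = 0$.

In Example 5.4 of \cite{pavlov}, the code words are $a_1 \ldots a_n 0^{\lfloor \log_2 n \rfloor}$ with $n \geq 2$ and $a_i \in \{1,2,3,4\}$. There $4^m \leq |\lang_m(L)| \leq (m+1) 4^m$, so $\lambda = \ln 4$. Both hypotheses hold, since
\[
f(\lambda) = \sum_{n \geq 2} 4^{-\lfloor \log_2 n \rfloor} = \sum_{j \geq 1} 2^{-j} = 1
\qquad \textrm{and} \qquad
\sum_{c \in C} |c| e^{-\lambda |c|} \geq \sum_{n \geq 2} \frac{1}{n} = \infty.
\]
\end{remark}

\end{document}
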